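\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\operatorname{d}}
\newcommand{\ud}{\overline{\operatorname{d}}}
\newcommand{\ld}{\underline{\operatorname{d}}}
\newcommand{\ns}[1]{{}^{\ast}\!#1}

\begin{document}

\title[Infinite sums and products]{Infinite sums and products in sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira, Richter and Robertson proved that every set of natural numbers with positive density contains the sum $B+C$ of two infinite sets. We show that the corresponding statement for the product $BC$ is false, even for sets of natural density arbitrarily close to $1$, and that no nonlinear polynomial can take the place of the sum. We also construct an aperiodic set of natural density $1/4$ that does not contain $(B+C)\cup BC$ for any infinite $B$ and $C$. This settles a question of Kra, Moreira, Richter and Robertson. No such set has density greater than $3/4$. The construction rests on a sign function that is almost invariant under translations and transforms under dilations by the Liouville function.
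\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Infinite sumsets and product sets}

Erd\H{o}s conjectured that every subset of $\N$ with positive density contains a sumset $B+C$ with $B$ and $C$ infinite. In \cite{DGJLLM} this is proved by nonstandard methods for sets of upper Banach density greater than $1/2$. The full conjecture is proved by Moreira, Richter and Robertson in \cite{MRR}, along with a version for countable amenable groups. In \cite{KMRRsums} Kra, Moreira, Richter and Robertson extend the theorem to sums of any finite number of infinite sets.

In the survey \cite{KMRR} the same four authors ask whether the product set $BC=\{bc:b\in B,\ c\in C\}$ can be added to the configuration. The odd numbers contain no pair $\{b+c,bc\}$, and they propose two ways around such congruence obstructions. Their Question~5.2 asks whether every \emph{aperiodic} set $A$ of positive density contains $(B+C)\cup BC$ with $B$ and $C$ infinite. Their Question~5.4 asks whether every set of positive upper logarithmic density contains $(B+C)\cup(BC+1)$. Richter \cite{Richter} shows that both statements hold when $B$ and $C$ are replaced by singletons, and Ku\'s \cite{Kus} shows that one of the two sets can be infinite while the other has any prescribed finite size. For two infinite sets, Question~5.4 is answered in the negative by Li and Su \cite[Theorem 14.9]{LiSu} and by Andreevski (see \cite[Proposition 1.3]{Kus}). Andreevski's example is a translate of the set of $n$ for which the fractional part of $\log_2 n$ lies in $[2/5,3/5]$. Li and Su also obtain an aperiodic set of positive lower density that does not contain $(B+C)\cup BC$.

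These examples have no natural density. As is pointed out in \cite[Remark 14.11]{LiSu} and \cite[Question 1.7]{Kus}, Question~5.2 has therefore remained open for sets whose density exists. Moreover, the examples exclude a sumset and a product set only in combination. This leads Ku\'s to ask \cite[Question 1.4]{Kus} whether every set $A$ of positive upper logarithmic density admits increasing sequences $(x_i)$ and $(y_j)$ with $x_iy_j\in A$ for all $i,j$ and $x_i+y_j-1\in A$ for $j<i$.

We answer both questions in the negative. For the second one we show that the products alone can be avoided: for every $\epsilon>0$ there is a set of natural density greater than $1-\epsilon$ that contains no translate of a product of two infinite sets. In fact a single such set avoids $P(B_1,\dots,B_k)$ for every nonlinear polynomial $P$ and all infinite sets $B_1,\dots,B_k$ (Theorem \ref{thm:products}). Thus the theorem of \cite{KMRRsums} holds for no polynomials other than linear ones. An aperiodic set of positive density always contains some $BC$, so Question~5.2 needs a different construction. We give an aperiodic set of natural density $1/4$ that contains no configuration $(B+C)\cup BC$ with $B$ and $C$ infinite (Theorem \ref{thm:aperiodic}). On the other hand, every aperiodic set of density greater than $3/4$ contains such a configuration (Theorem \ref{thm:threequarters}). We do not determine the exact threshold.

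The first construction starts from the product-free sets of density close to $1$ discovered by Kurlberg, Lagarias and Pomerance \cite{KLP}, and imposes infinitely many of them on disjoint or increasingly remote sets of primes. The second shares with Andreevski's example the observation that a slowly varying function cannot distinguish $b+c$ from $c$ when $c$ is much larger than $b$. We construct a slowly varying $\sigma:\N\to\{-1,1\}$ that oscillates fast enough to have mean zero and satisfies
\[
\sigma(c+b)=\sigma(c),\qquad \sigma(bc)=\lambda(b)\sigma(c)
\]
for each fixed $b$ and almost all $c$. Here $\lambda$ is the Liouville function. Comparing $\sigma(c+b)$ with $\sigma(bc)$ then reveals $\lambda(b)$. The function $\sigma$ is built from Archimedean characters $n^{it}$ that imitate $\lambda$ on small primes. Characters with prescribed values at small primes are used in a similar way by Matom\"aki, Radziwi\l\l\ and Tao \cite[Appendix B]{MRT} in their counterexample to Elliott's conjecture.

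Throughout, $\N=\{1,2,\dots\}$, the letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation, with $v_p(0)=\infty$. Thus $\lambda(n)=(-1)^{\sum_p v_p(n)}$. We write $e(\theta)=e^{2\pi i\theta}$, and $P(B_1,\dots,B_k)$ is the set of values of $P$ on $B_1\times\dots\times B_k$. Questions from \cite{KMRR} are numbered as in \cite{LiSu,Kus}.

\subsection{Density and aperiodicity}

The \emph{lower} and \emph{upper densities} of $A\subseteq\N$ are
\[
\ld(A)=\liminf_{n\to\infty}\frac{|A\cap[1,n]|}{n},\qquad
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap[1,n]|}{n}.
\]
When they agree, their common value $\dn(A)$ is the \emph{(natural) density} of $A$. A statement holds for \emph{almost all} $n$ if it fails only on a set of density zero. A subset of $\N$ is \emph{periodic} if it consists of the positive elements of a union of residue classes to some modulus.

\begin{definition}
A set $A\subseteq\N$ of density $\alpha$ is \emph{aperiodic} if it has relative density $\alpha$ in every infinite arithmetic progression. Equivalently, for every rational $\theta$,
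\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}(1_A(n)-\alpha)e(n\theta)=0.
\]
\end{definition}

Both constructions use the following standard diagonal argument.

\begin{lemma}\label{lem:diagonal}
Suppose that each of the sets $X_1,X_2,\ldots\subseteq\N$ is either periodic or of density zero. Then there is a set $Y\subseteq\N$ such that $\dn(Y)$ exists, $\dn(Y)\le\sum_i\dn(X_i)$, and $X_i\setminus Y$ is finite for every $i$.
\end{lemma}

\begin{proof}
The set $Y_i=X_1\cup\dots\cup X_i$ differs from a periodic set by a set of density zero, so it has a density $\delta_i$. These densities increase to a limit $\delta\le\sum_i\dn(X_i)$. Choose $N_1<N_2<\cdots$ so that $|Y_i\cap[1,n]|\le(\delta+1/i)n$ for all $n\ge N_i$, and let
\[
Y=\bigcup_{i=1}^\infty\bigl(Y_i\cap[N_i,\infty)\bigr).
\]
If $N_i\le n<N_{i+1}$ then $Y\cap[1,n]\subseteq Y_i$, so $\ud(Y)\le\delta$. Each $Y_i\setminus Y$ is finite, so $\ld(Y)\ge\delta_i$ for every $i$. Hence $\dn(Y)=\delta$.
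\end{proof}

\subsection{Nonstandard background}

Nonstandard analysis appears only in the proof of Lemma \ref{lem:bipartite}, where we assume countable saturation. For infinite $H\in\ns{\N}$ we write $\mu_H$ for the Loeb measure induced by the normalized counting measure on $[1,H]$. The finite elements of $[1,H]$ form a null set. By transfer, for $A\subseteq\N$:
\begin{itemize}
\item $\mu_H(\ns{A})\ge\ld(A)$ for every infinite $H$;
\item $\mu_H(\ns{A})=\ud(A)$ for some infinite $H$;
\item $A$ is infinite if $\ns{A}$ has an infinite element.
\end{itemize}

\section{Product sets in sets of high density}

We need a form of the construction in \cite{KLP} that does not involve small primes. The proof is short, and we include it.

\begin{lemma}\label{lem:productfree}
For every $\eta>0$ and $z\in\N$ there are $m\in\N$ and a union $G\subseteq\Z$ of residue classes modulo $m$ such that:
\begin{enumerate}
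\item every prime factor of $m$ is greater than $z$;
\item $G$ contains at least $(1-\eta)m$ of the residue classes;
\item if $x,y\in G$ then $xy\notin G$;
\item if $\gcd(a,m)=1$, then $ax\in G$ if and only if $x\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_p1/p$ diverges, there is a finite set $\mathcal P$ of primes greater than $z$ with
\[
E:=\sum_{p\in\mathcal P}\frac1{p-1}\ge\frac{18}{\eta}.
\]
Let
\[
G=\Bigl\{x\in\Z:\ \frac{2E}3<\sum_{p\in\mathcal P}v_p(x)<\frac{4E}3\Bigr\}.
\]
Fix an integer $T>4E/3$ and put $m=\prod_{p\in\mathcal P}p^T$. Replacing each $v_p(x)$ by $\min\{v_p(x),T\}$ does not change $G$, so $G$ is a union of residue classes modulo $m$. Statement (1) is clear, and (3) and (4) follow from $v_p(xy)=v_p(x)+v_p(y)$.

For (2), let $V_p$ ($p\in\mathcal P$) be independent random variables with $\Pr(V_p=j)=(1-1/p)p^{-j}$ for $j\ge0$. If $x$ is uniformly distributed modulo $m$, then by the Chinese Remainder Theorem the numbers $\min\{v_p(x),T\}$ have the same joint distribution as the $\min\{V_p,T\}$. The proportion of residue classes outside $G$ is therefore
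\[
\Pr\Bigl(\Bigl|\sum_{p\in\mathcal P}V_p-E\Bigr|\ge\frac E3\Bigr).
\]
The variable $V_p$ has mean $1/(p-1)$ and variance $p/(p-1)^2\le 2/(p-1)$. By Chebyshev's inequality the probability above is at most $18/E\le\eta$.
\end{proof}

A single set $G$ of this kind contains many product sets, since by (4) it is invariant under multiplication by every integer coprime to $m$. When the conditions are imposed for $z\to\infty$, the same invariance produces the obstruction.

\begin{theorem}\label{thm:products}
For every $\epsilon>0$ there is a set $A\subseteq\N$ with $\dn(A)>1-\epsilon$ such that
\[
P(B_1,\dots,B_k)\not\subseteq A
\]
whenever $k\in\N$, $P\in\Q[x_1,\dots,x_k]$ has total degree at least $2$, and $B_1,\dots,B_k\subseteq\N$ are infinite. In particular, $A$ contains no set $BC+t$ with $B,C\subseteq\N$ infinite and $t\in\Z$.
\end{theorem}

\begin{proof}
Choose $\eta_j>0$ with $\sum_{j\ge1}j(2j+1)\eta_j<\epsilon$. Let $m_j$ and $G_j$ be given by Lemma \ref{lem:productfree} for $\eta=\eta_j$ and $z=j$, and let
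\[
X_j=\{n\in\N:\ un+v\notin G_j\text{ for some integers }1\le u\le j,\ |v|\le j\}.
\]
Each of the maps $n\mapsto un+v$ permutes the residue classes modulo $m_j$. Hence $X_j$ is periodic and $\dn(X_j)\le j(2j+1)\eta_j$. There are countably many $Q\in\Q[x]$ of degree at least $2$, and for each of them $Q(\N)\cap\N$ has density zero. Apply Lemma \ref{lem:diagonal} to these sets together with the $X_j$, and let $A$ be the complement in $\N$ of the resulting set $Y$. Then $\dn(A)>1-\epsilon$, and:
\begin{enumerate}
\item[(a)] $A\cap Q(\N)$ is finite for every $Q\in\Q[x]$ of degree at least $2$;
\item[(b)] if $u\in\N$, $v\in\Z$ and $j\ge\max\{u,|v|\}$, then all sufficiently large elements of $uA+v$ belong to $G_j$.
\end{enumerate}

We first show that
\begin{equation}\label{eq:noproduct}
BC\not\subseteq uA+v\quad\text{for all }u\in\N,\ v\in\Z\text{ and infinite }B,C\subseteq\N.
\end{equation}
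Suppose that $BC\subseteq uA+v$. Fix $b_0\in B$ and $c_0\in C$, and let $j=\max\{u,|v|,b_0,c_0\}$. By (b), if $b\in B$ and $c\in C$ are large enough then
\[
bc_0\in G_j,\qquad b_0c\in G_j,\qquad bc\in G_j.
\]
Both $b_0$ and $c_0$ are coprime to $m_j$, so the first two relations give $b,c\in G_j$ by Lemma \ref{lem:productfree}(4). The third then contradicts Lemma \ref{lem:productfree}(3). This proves \eqref{eq:noproduct}.

Now suppose that $P(B_1,\dots,B_k)\subseteq A$ with $P$ of total degree at least $2$. We use the fact that a nonzero polynomial cannot vanish identically on a product of infinite sets.

If $P$ has degree at least $2$ in some variable, say $x_1$, choose $b_i\in B_i$ for $i\ge2$ so that the leading coefficient in $x_1$ does not vanish. Then $Q(x)=P(x,b_2,\dots,b_k)$ has degree at least $2$, and $Q(B_1)$ is an infinite subset of $A$. This contradicts (a).

Otherwise $P$ has degree at most $1$ in each variable, and after renumbering it has a monomial divisible by $x_1x_2$. Choose $b_i\in B_i$ for $i\ge3$ so that the coefficient of $x_1x_2$ does not vanish. Then
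\[
Q(x,y):=P(x,y,b_3,\dots,b_k)=\frac{rxy+sx+ty+w}{D}
\]
with $D\in\N$, $r,s,t,w\in\Z$ and $r\ne0$. Since $Q$ is positive on $B_1\times B_2$, we have $r>0$. The identity
\[
rD\,Q(x,y)+(st-rw)=(rx+t)(ry+s)
\]
shows that $rDA+(st-rw)$ contains the product of the infinite sets $(rB_1+t)\cap\N$ and $(rB_2+s)\cap\N$. This contradicts \eqref{eq:noproduct}.
\end{proof}

A set with natural density has logarithmic density of the same value. So Theorem \ref{thm:products} gives a negative answer to \cite[Question 1.4]{Kus}. It also shows that \cite[Question 5.4]{KMRR} has a negative answer even if the sumset is omitted and the natural density is close to $1$. Both factors need to be infinite, since by \cite[Theorem 1.2]{Kus} the set $A$ contains products $BC$ with $C$ infinite and $B$ of any prescribed finite size.

We can now say exactly which polynomials satisfy the Erd\H{o}s sumset theorem.

\begin{corollary}\label{cor:classification}
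For $P\in\Z[x_1,\dots,x_k]$ the following are equivalent:
\begin{enumerate}
\item for every $A\subseteq\N$ of positive natural density there are $t\in\Z$ and infinite sets $B_1,\dots,B_k\subseteq\N$ with $P(B_1,\dots,B_k)+t\subseteq A$;
\item $P=a_0+a_1x_1+\dots+a_kx_k$ with $a_1,\dots,a_k\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds then $P$ has degree at most $1$, by Theorem \ref{thm:products}. No variable can have a negative coefficient, for then $P(B_1,\dots,B_k)$ would be unbounded below.

Conversely, assume (2). The case of constant $P$ is trivial, so after discarding variables we may assume that $a_1,\dots,a_k\ge1$. By \cite[Theorem 1.1]{KMRRsums}, every set $A$ of positive upper Banach density contains $C_1+\dots+C_k$ for some infinite sets $C_i\subseteq\N$. Passing to infinite subsets, we may write $C_i=a_iB_i+r_i$ with $B_i\subseteq\N$ and $0\le r_i<a_i$. Take $t=r_1+\dots+r_k-a_0$.
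\end{proof}

The set in Theorem \ref{thm:products} has very uneven densities in arithmetic progressions. This is unavoidable, as the following consequence of the theorem of Moreira, Richter and Robertson shows.

\begin{proposition}\label{prop:somewhere}
Let $r,m\in\N$ and $\delta>0$. Suppose that $A\subseteq\N$ has relative lower density at least $\delta$ in every infinite arithmetic progression contained in $\{r,r+m,r+2m,\dots\}$. Then $A$ contains $BC$ for some infinite $B,C\subseteq\N$.
\end{proposition}

\begin{proof}
Let $S=\{1,1+m,1+2m,\dots\}$, and let $\Gamma$ be the multiplicative group of rationals generated by $S$. Take a F\o lner sequence $(\Phi_N)$ in $\Gamma$. After multiplying each $\Phi_N$ by an element of $S$, we may assume that $\Phi_N\subseteq S$. For $s\in S$ the set $rsS$ is one of the progressions in the hypothesis, so the $n\in S$ with $rsn\in A$ have relative lower density at least $\delta$ in $S$. Averaging over $s\in\Phi_N$, we find $n_N\in S$ such that $rsn_N\in A$ for at least $\delta|\Phi_N|/2$ of the elements $s\in\Phi_N$. Thus $\{\gamma\in\Gamma:r\gamma\in A\}$ has positive upper density along the F\o lner sequence $(n_N\Phi_N)$.

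By \cite[Theorem 1.3]{MRR}, a subset of a countably infinite abelian group with positive upper density along a F\o lner sequence contains the product of two infinite sets. So there are infinite $B',C'\subseteq\Gamma$ with $rB'C'\subseteq A$. For any $c\in C'$ the additive group generated by $B'$ lies in $(rc)^{-1}\Z$, so it equals $g\Z$ for a positive rational $g$. Then $B=g^{-1}B'$ is a subset of $\N$. So is $C=rgC'$, because $g$ is an integer combination of elements of $B'$. Finally $BC=rB'C'\subseteq A$.
\end{proof}

In particular every aperiodic set of positive density contains some $BC$. This includes every set of density $1$, so we cannot take $\epsilon=0$ in Theorem \ref{thm:products}.

\section{A slowly varying companion to the Liouville function}

This section is devoted to the proof of the following proposition.

\begin{proposition}\label{prop:sign}
There is a function $\sigma:\N\to\{-1,1\}$ such that:
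\begin{enumerate}
\item $\sigma(n+1)=\sigma(n)$ for almost all $n$;
\item for every $b\in\N$ we have $\sigma(bn)=\lambda(b)\sigma(n)$ for almost all $n$;
\item for every $\theta\in\R$,
\[
\sum_{n\le N}\sigma(n)e(n\theta)=o(N)\quad\text{and}\quad\sum_{n\le N}\sigma(n)\lambda(n)e(n\theta)=o(N).
\]
\end{enumerate}
\end{proposition}

We use two classical results. The first is Kronecker's theorem: since the numbers $\log p$ are linearly independent over $\Q$, for each $k$ there are arbitrarily large $t$ with $|p^{it}+1|<1/k$ for all $p\le k$. The second is Davenport's estimate
\begin{equation}\label{eq:davenport}
\sup_{\theta\in\R}\Bigl|\sum_{n\le x}\lambda(n)e(n\theta)\Bigr|=O\Bigl(\frac{x}{\log 2x}\Bigr)\qquad(x\ge1).
\end{equation}
It is proved in \cite{Davenport} for the M\"obius function, with any power of the logarithm. It passes to $\lambda$ because $\lambda$ is the Dirichlet convolution of the M\"obius function with the indicator function of the squares.

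By Kronecker's theorem we may choose $1\le t_1<t_2<\cdots$ with $t_{k+1}\ge kt_k$ and $|p^{it_k}+1|<1/k$ for all $p\le k$. By complete multiplicativity,
\begin{equation}\label{eq:imitate}
\lim_{k\to\infty}b^{it_k}=\lambda(b)\qquad\text{for every }b\in\N.
\end{equation}
We would like to take $\sigma(n)$ to be the sign of $\cos(t_k\log n)$, with $k$ growing slowly with $n$. An abrupt change from $t_k$ to $t_{k+1}$ could violate (2) on a positive proportion of the integers up to the point of change, so we interpolate.

For a real number $s\ge1$ write $s=k+\rho$ with $k\in\N$ and $0\le\rho<1$, and let
\[
F_s(x)=(1-\rho)\cos(t_k\log x)+\rho\cos(t_{k+1}\log x).
\]
This is continuous and piecewise linear in $s$, with
\begin{equation}\label{eq:lipschitz}
|F_s(x)|\le1,\qquad|F_s(x)-F_{s'}(x)|\le2|s-s'|.
\end{equation}
Choose $0=u_1<u_2<\cdots$ with $u_{k+1}-u_k\ge k$ for $k\ge1$ and $u_k\ge kt_{k+1}$ for $k\ge2$. Let $\tau:[1,\infty)\to[1,\infty)$ satisfy $\tau(e^{u_k})=k$ and be linear in $\log x$ on each interval $[e^{u_k},e^{u_{k+1}}]$. Write $k(x)$ and $\rho(x)$ for the integer and fractional parts of $\tau(x)$. As $x\to\infty$ we have $k(x)\to\infty$ and
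\begin{equation}\label{eq:slow}
t_{k(x)+1}=o(\log x),\qquad\tau(cx)-\tau(x)\to0\quad\text{for each fixed }c>0.
\end{equation}
Finally, let $F(x)=F_{\tau(x)}(x)$.

\begin{lemma}\label{lem:equivariance}
As $x\to\infty$ we have $F(x+1)-F(x)\to0$, and $F(bx)-\lambda(b)F(x)\to0$ for every $b\in\N$.
\end{lemma}

\begin{proof}
Let $k=k(x)$. By \eqref{eq:lipschitz} and the mean value theorem,
\[
|F(x+1)-F(x)|\le2\bigl(\tau(2x)-\tau(x)\bigr)+\frac{t_{k+1}}{x}.
\]
Since $\cos(t\log bx)$ is the real part of $b^{it}x^{it}$, we also have
\[
|F(bx)-\lambda(b)F(x)|\le2\bigl(\tau(bx)-\tau(x)\bigr)+\max_{j\in\{k,k+1\}}|b^{it_j}-\lambda(b)|.
\]
Both right-hand sides tend to $0$, by \eqref{eq:imitate} and \eqref{eq:slow}.
\end{proof}

For $0\le\rho\le1$ let $\nu_\rho$ be the distribution of $(1-\rho)\cos u+\rho\cos v$, where $u$ and $v$ are independent and uniform on $[0,2\pi]$. The measure $\nu_\rho$ is symmetric about $0$. One of the two coefficients is at least $1/2$, and the probability that $\cos u$ lies in a given interval of length $4\delta$ is $O(\sqrt\delta)$. Conditioning on the other variable, we get
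\begin{equation}\label{eq:smallball}
\nu_\rho([-\delta,\delta])=O(\sqrt\delta)\qquad\text{uniformly in }\rho.
\end{equation}

\begin{lemma}\label{lem:distribution}
Let $\theta\in\R$, and let $a(n)$ be either $e(n\theta)$ or $\lambda(n)e(n\theta)$. Put $\kappa=1$ if $a$ is identically $1$, and $\kappa=0$ otherwise. Then for every continuous $h:[-1,1]\to\R$,
\[
\frac1N\sum_{n\le N}a(n)h(F(n))=\kappa\int h\,d\nu_{\rho(N)}+o(1).
\]
\end{lemma}

\begin{proof}
Let $k=k(N)$. Fix $(r,r')\in\Z^2$ and put $T=rt_k+r't_{k+1}$, so that $T=o(\log N)$ by \eqref{eq:slow}. We claim that
\begin{equation}\label{eq:weyl}
\lim_{N\to\infty}\frac1N\sum_{n\le N}a(n)n^{iT}=
\begin{cases}\kappa&\text{if }(r,r')=(0,0),\\0&\text{otherwise.}\end{cases}
\end{equation}

Suppose first that $\kappa=0$, and let $S(x)=\sum_{n\le x}a(n)$. Then $S(x)=O_\theta(x/\log2x)$, either by \eqref{eq:davenport} or because $S$ is a bounded geometric sum. Partial summation gives
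\[
\sum_{n\le N}a(n)n^{iT}=S(N)N^{iT}-iT\int_1^NS(x)x^{iT-1}\,dx
=O_\theta\Bigl(\frac{(1+|T|)N}{\log N}\Bigr),
\]
which is $o(N)$.

Now suppose that $\kappa=1$. The case $(r,r')=(0,0)$ is trivial. Otherwise $|T|\to\infty$, because $t_k\to\infty$ and $t_{k+1}/t_k\to\infty$. Hence
\[
\sum_{n\le N}n^{iT}=\int_1^Nx^{iT}\,dx+O(1+|T|\log N)
=O\Bigl(\frac N{|T|}\Bigr)+O(\log^2N)=o(N).
\]
This proves \eqref{eq:weyl}.

By the Weierstrass approximation theorem we may assume that $h$ is a polynomial. Then $h((1-\rho)\cos u+\rho\cos v)$ is a trigonometric polynomial in $(u,v)$. Its degree and coefficients are bounded independently of $\rho$, and its constant term is $\int h\,d\nu_\rho$. Substituting $u=t_k\log n$ and $v=t_{k+1}\log n$ and applying \eqref{eq:weyl} to each term, we obtain
\[
\frac1N\sum_{n\le N}a(n)h\bigl(F_{\tau(N)}(n)\bigr)=\kappa\int h\,d\nu_{\rho(N)}+o(1).
\]
It remains to replace $F_{\tau(N)}(n)$ by $F(n)$. For fixed $\eta>0$ and $\eta N\le n\le N$, these differ by at most $2(\tau(N)-\tau(\eta N))=o(1)$. The terms with $n<\eta N$ contribute $O_h(\eta)$ to either average. Letting $\eta\to0$ finishes the proof.
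\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Let $\sigma(n)=1$ if $F(n)>0$, and $\sigma(n)=-1$ otherwise. For $0<\delta<1/2$ let $Z_\delta=\{n\in\N:|F(n)|\le\delta\}$. Apply Lemma \ref{lem:distribution} with $a=1$ and a continuous function $h$ lying between the indicator functions of $[-\delta,\delta]$ and $[-2\delta,2\delta]$. By \eqref{eq:smallball} this gives
\[
\ud(Z_\delta)=O(\sqrt\delta).
\]
By Lemma \ref{lem:equivariance}, the identity in (1), and the identity in (2) for any fixed $b$, hold for all sufficiently large $n\notin Z_\delta$. Since $\delta$ is arbitrary, (1) and (2) follow.

For (3), let $h:[-1,1]\to[-1,1]$ be odd and continuous, and equal to $1$ on $[\delta,1]$. Then $h(F(n))=\sigma(n)$ for $n\notin Z_\delta$, and $\int h\,d\nu_\rho=0$ for every $\rho$ by symmetry. So for either choice of $a$, Lemma \ref{lem:distribution} yields
\[
\limsup_{N\to\infty}\frac1N\Bigl|\sum_{n\le N}a(n)\sigma(n)\Bigr|\le2\,\ud(Z_\delta)=O(\sqrt\delta).
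\]
Now let $\delta\to0$.
\end{proof}

\section{Sums and products in aperiodic sets}

The next theorem answers \cite[Question 5.2]{KMRR} for sets with natural density. The set we obtain is uncorrelated with every linear phase, rational or not, and it remains a counterexample if the sumset is allowed to be translated.

\begin{theorem}\label{thm:aperiodic}
There is a set $A\subseteq\N$ such that
\begin{equation}\label{eq:uniform}
\lim_{N\to\infty}\frac1N\sum_{n\le N}\Bigl(1_A(n)-\frac14\Bigr)e(n\theta)=0\qquad\text{for every }\theta\in\R,
\end{equation}
and for which there are no infinite sets $B,C\subseteq\N$ and $t\in\Z$ with
\[
B+C+t\subseteq A\quad\text{and}\quad BC\subseteq A.
\]
In particular $A$ is aperiodic and has natural density $1/4$.
\end{theorem}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{prop:sign}, and let
\[
A_0=\{n\in\N:\ \sigma(n)=1\text{ and }\lambda(n)=-1\}.
\]
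Then $1_{A_0}-\frac14=\frac14(\sigma-\lambda-\sigma\lambda)$, so $A_0$ satisfies \eqref{eq:uniform} by Proposition \ref{prop:sign}(3) and \eqref{eq:davenport}.

For $b\in\N$ with $\lambda(b)=-1$ and $h\in\Z$, let
\[
X_{b,h}=\{bc:\ c\in\N,\ c+h\ge1,\ \sigma(bc)=\sigma(c+h)\}.
\]
By parts (1) and (2) of Proposition \ref{prop:sign}, for almost all $c$ we have $\sigma(c+h)=\sigma(c)$ and $\sigma(bc)=-\sigma(c)$. Thus $X_{b,h}$ has density zero. By Lemma \ref{lem:diagonal} there is a set $Y$ of density zero such that every $X_{b,h}\setminus Y$ is finite. Let $A=A_0\setminus Y$. This set still satisfies \eqref{eq:uniform}.

Suppose that $B$ and $C$ are nonempty, $B+C+t\subseteq A$ and $BC\subseteq A$. Pick $b\in B$ and $c_0\in C$. Since $\lambda(b)\lambda(c_0)=\lambda(bc_0)=-1$, we may assume, after exchanging $B$ and $C$ if necessary, that $\lambda(b)=-1$. Let $h=b+t$. For every $c\in C$ both $bc$ and $c+h$ lie in $A$, so
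\[
\sigma(bc)=\sigma(c+h)=1.
\]
Therefore $bC\subseteq X_{b,h}\setminus Y$, and $C$ is finite.
\end{proof}

By Proposition \ref{prop:somewhere} this set does contain a product of two infinite sets, and by \cite{MRR} it contains a sum of two infinite sets. By \cite[Theorem 1.5]{Kus} it also contains $(B+C)\cup BC$ with $C$ infinite and $B$ of any prescribed finite size. So none of the requirements on the configuration can be dropped.

In contrast with Theorem \ref{thm:products}, the density in Theorem \ref{thm:aperiodic} cannot be taken close to $1$. We deduce this from a lemma on symmetric relations. Its proof is the argument given in \cite{DGJLLM} for sumsets in sets of density greater than $1/2$, which we repeat in the generality we need.

\begin{lemma}\label{lem:bipartite}
Let $\beta>1/2$, and let $R_1,R_2,\ldots$ be subsets of $\N$ of lower density at least $\beta$ such that $c\in R_b$ if and only if $b\in R_c$. Then there are infinite sets $B,C\subseteq\N$ such that $c\in R_b$ for all $b\in B$ and $c\in C$.
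\end{lemma}

\begin{proof}
Fix an infinite $H$. For $n\in\N$ and $x\in[1,H]$ let
\[
f_n(x)=\frac1n\bigl|\{c\le n:\ x\in\ns{R_c}\}\bigr|.
\]
Then $0\le f_n\le1$ and $\int f_n\,d\mu_H\ge\beta$, so $\int\limsup_nf_n\,d\mu_H\ge\beta$ by Fatou's lemma. Hence there is an infinite $x$ for which the set
\[
L=\{c\in\N:\ x\in\ns{R_c}\}
\]
has upper density greater than $1/2$. For each $i$ the set $\bigcap_{c\in L\cap[1,i]}R_c$ is infinite, since its extension contains $x$. We may therefore choose $b_1<b_2<\cdots$ so that
\begin{equation}\label{eq:later}
b_i\in R_c\qquad\text{whenever }c\in L\text{ and }c\le i.
\end{equation}

Choose an infinite $K$ with $\mu_K(\ns{L})>1/2$. Then $\mu_K(\ns{L}\cap\ns{R_{b_i}})\ge\beta-1/2$ for every $i$, so the points lying in infinitely many of these sets have positive measure. Thus there is an infinite $y\in\ns{L}$ for which $I=\{i\in\N:y\in\ns{R_{b_i}}\}$ is infinite. It follows that $L\cap\bigcap_{i\in J}R_{b_i}$ is infinite for every finite $J\subseteq I$.

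We now choose $i_1,c_1,i_2,c_2,\ldots$ in turn, with both sequences increasing, so that
\[
i_n\in I,\qquad c_n\in L\cap R_{b_{i_1}}\cap\dots\cap R_{b_{i_n}},\qquad i_{n+1}\ge c_n.
\]
If $m\le n$ then $c_n\in R_{b_{i_m}}$ by construction. If $m>n$ then $b_{i_m}\in R_{c_n}$ by \eqref{eq:later}, and so $c_n\in R_{b_{i_m}}$ by symmetry. Take $B=\{b_{i_m}:m\in\N\}$ and $C=\{c_n:n\in\N\}$.
\end{proof}

\begin{theorem}\label{thm:threequarters}
If $A\subseteq\N$ is aperiodic and $\dn(A)>3/4$, then there are infinite sets $B,C\subseteq\N$ with $B+C\subseteq A$ and $BC\subseteq A$.
\end{theorem}

\begin{proof}
Let $\alpha=\dn(A)$, and for $b\in\N$ let
\[
R_b=\{c\in\N:\ b+c\in A\text{ and }bc\in A\}.
\]
The set $\{c:b+c\in A\}$ has density $\alpha$, and by aperiodicity so does $\{c:bc\in A\}$. Hence $\ld(R_b)\ge2\alpha-1>1/2$. Clearly $c\in R_b$ if and only if $b\in R_c$, so Lemma \ref{lem:bipartite} applies.
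\end{proof}

Let $\alpha_0$ be the supremum of the densities of aperiodic sets that contain no configuration $(B+C)\cup BC$ with $B$ and $C$ infinite. A positive answer to \cite[Question 5.2]{KMRR} would have meant that $\alpha_0=0$. Theorems \ref{thm:aperiodic} and \ref{thm:threequarters} show that
\[
\frac14\le\alpha_0\le\frac34.
\]

\textbf{Question:} Is $\alpha_0=1/4$?

The set of Theorem \ref{thm:aperiodic} is evenly distributed on the whole, but it has arbitrarily long gaps on which about half of the integers lie. We do not know whether a counterexample exists among sets that are evenly distributed in almost all short arithmetic progressions, for instance among normal sets.

\end{document}
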